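\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\ex}{\textup{ex}}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\title{A short proof of Timmons's theorem on linear hypergraphs with no Berge-$K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Timmons proved that an $n$-vertex $r$-uniform linear hypergraph with no Berge triangle and no Berge-$K_{2,2r-3}$ can have $(1-o(1))(n/r)^{3/2}$ edges, and gave an upper bound of the same order. We give a short proof of both bounds. We view the edges of the construction as lines in $\Fq^3$. The neighbors of a vertex in any other part then form a parabola, and the absence of $K_{2,2r-3}$ follows because two parabolas meet in at most two points.
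\end{abstract}

\section{Introduction}

A hypergraph contains a \emph{Berge}-$G$, for a multigraph $G$, if the vertices of $G$ can be identified with distinct vertices of the hypergraph so that the edges of $G$ lie in distinct hyperedges \cite{gp}. It is \emph{$\mathcal{G}$-free} if it contains no Berge-$G$ with $G\in\mathcal{G}$. We let $\ex_r(n,\mathcal{G})$ denote the largest size of a $\mathcal{G}$-free $r$-uniform hypergraph on $n$ vertices. The multigraph $C_2$ is a double edge, so the $C_2$-free hypergraphs are the \emph{linear} ones, in which two edges share at most one vertex. Two distinct vertices are \emph{neighbors} if some edge contains both.

Lazebnik and Verstra\"{e}te \cite{lv} proved that $\ex_3(n,\{C_2,C_3,C_4\})=(\frac16+o(1))n^{3/2}$. Less is known about hypergraphs of girth five when $r\geq 4$; see \cite{htt}. Timmons showed that the order of magnitude is $n^{3/2}$ for every $r$ once $C_4=K_{2,2}$ is replaced by a larger complete bipartite graph.

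\begin{theorem}[Timmons {\cite[Theorem 1.2]{t}}]\label{main}
Fix $r\geq 3$. Then
\[
\frac{1}{r^{3/2}}\,n^{3/2}-o(n^{3/2})\leq \ex_r(n,\{C_2,C_3,K_{2,2r-3}\})\leq \frac{\sqrt{2r-4}}{r(r-1)}\,n^{3/2}+\frac{n}{r}.
\]
\end{theorem}

Gerbner, Methuku, and Vizer \cite{gmv} later proved the upper bound, with error term $O(n)$, without forbidding $C_3$. They also gave further constructions for $r=3$ in the setting where triangles are allowed.

The main work in Theorem \ref{main} is the lower bound. The construction in \cite{t} builds on those of Allen, Keevash, Sudakov, and Verstra\"{e}te \cite{aksv} and Timmons and Verstra\"{e}te \cite{tv}. It is analyzed by turning each forbidden configuration into a system of linear and quadratic equations, which has six unknowns in the case of $K_{2,3}$. These systems are handled by four algebraic lemmas, among them an identity of Ruzsa \cite{ruzsa} and the Sidon property of $\{(a,a^2)\}$.

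The proof given here needs none of these lemmas. We keep Timmons's hypergraph, with a few edges added, but regard it as Wenger's system of lines in $\Fq^3$ \cite{w} restricted to $r$ parallel planes. It is then $\{C_2,C_3\}$-free by a known Vandermonde argument, which we take from Conlon's account \cite{c} of Wenger's graphs (see also \cite{fglps}). The new step is the treatment of $K_{2,t}$. We describe each neighborhood as the graph of a polynomial, so that the common neighbors of two vertices in a given plane correspond to the roots of one nonzero polynomial of degree at most two. For the upper bound we use the same count as \cite{lv,t}, with a shorter check that the edges involved are distinct.

Sections \ref{upper} and \ref{lower} prove the upper and lower bounds. The only outside result needed is the prime number theorem, which is used to pass from $n=rq^2$ to all $n$. Section \ref{remarks} shows that the same arguments give the other two theorems of \cite{t}.

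\section{Upper bound}\label{upper}

A \emph{$2$-path from $x$ to $y$} is a triple $(x,v,y)$ of distinct vertices for which there are distinct edges $e\supseteq\{x,v\}$ and $f\supseteq\{v,y\}$.

\begin{lemma}\label{paths}
In a $\{C_2,C_3,K_{2,t+1}\}$-free hypergraph, there are at most $t$ $2$-paths from any vertex $x$ to any vertex $y$.
\end{lemma}

\begin{proof}
Let $(x,v,y)$ be a $2$-path with edges $e$ and $f$. Linearity gives $e\cap f=\{v\}$, so $y\notin e$. Moreover, $v$ is the only neighbor of $y$ in $e$, since an edge joining $y$ to another vertex of $e$ would form a $C_3$ with $e$ and $f$. Thus $e$ determines $v$, and by symmetry so does $f$. Different $2$-paths from $x$ to $y$ therefore have different first edges and different second edges. No first edge is a second edge, because only the latter contain $y$. Hence $t+1$ such paths would form a Berge-$K_{2,t+1}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
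Put $t=2r-4$. Take a $\{C_2,C_3,K_{2,t+1}\}$-free $r$-uniform hypergraph with $n$ vertices, $m$ edges, and average degree $d=rm/n$. By linearity, a vertex $v$ of degree $d(v)$ is the middle of exactly $(r-1)^2d(v)(d(v)-1)$ $2$-paths. Convexity and Lemma \ref{paths} give
\[
(r-1)^2\,n\,d(d-1)\leq (r-1)^2\sum_v d(v)(d(v)-1)\leq tn^2 .
\]
So $d\leq \frac{\sqrt{tn}}{r-1}+1$, and multiplying by $n/r$ gives the stated bound on $m$.
\end{proof}

\section{Lower bound}\label{lower}

Let $q\geq r$ be an odd prime power and let $A\subseteq\Fq$ have $r$ elements. The vertex set of $\mathcal{H}$ is the union of the $r$ parallel planes
\[
V_i=\{i\}\times\Fq^2\subseteq\Fq^3,\qquad i\in A.
\]
Consider the lines of $\Fq^3$ with direction $(1,a,a^2)$ for some $a\in\Fq$. There are $q^2$ lines in each of these $q$ directions, and each line meets each $V_i$ exactly once. The $r$ vertices on each such line form an edge of $\mathcal{H}$. Thus $\mathcal{H}$ is $r$-uniform and $r$-partite, with $rq^2$ vertices and $q^3$ edges.

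\begin{lemma}\label{triangle}
$\mathcal{H}$ contains no Berge-$C_2$ and no Berge-$C_3$.
\end{lemma}

\begin{proof}
Two lines share at most one point, so there is no $C_2$. The three lines of a $C_3$ meet pairwise, so their directions are distinct. By the Vandermonde determinant, three distinct vectors of the form $(1,a,a^2)$ are linearly independent. But if $u,v,w$ are the vertices of the $C_3$, then $(v-u)+(w-v)+(u-w)=0$ is a nontrivial dependence among these directions.
\end{proof}

\begin{lemma}\label{parabola}
Two distinct vertices of $\mathcal{H}$ have at most $2r-4$ common neighbors.
\end{lemma}

\begin{proof}
A vertex $u=(i,b,c)$ has no neighbors in $V_i$. For $k\neq i$, its neighbors in $V_k$ are the points $u+(k-i)(1,a,a^2)$ with $a\in\Fq$. Putting $x=b+(k-i)a$, these are the points $(k,x,P_u(x))$ of the parabola
\[
P_u(x)=c+\frac{(x-b)^2}{k-i}.
\]
With $k$ fixed, $P_u$ determines $u$: its coefficients of $x^2$, $x$, and $1$ give in turn $i$, $b$ (as $q$ is odd), and $c$.

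Now let $u\in V_i$ and $v\in V_j$ be distinct, and let $k\in A\setminus\{i,j\}$. The common neighbors of $u$ and $v$ in $V_k$ correspond to the roots of the nonzero polynomial $P_u-P_v$. If $i\neq j$, there are $r-2$ choices of $k$, each giving at most two roots. If $i=j$, the quadratic terms cancel, and there are $r-1\leq 2r-4$ choices of $k$, each giving at most one root.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
For large $n$, let $q$ be the largest prime with $rq^2\leq n$, and add $n-rq^2$ isolated vertices to $\mathcal{H}$. The result is $\{C_2,C_3,K_{2,2r-3}\}$-free by Lemmas \ref{triangle} and \ref{parabola}. The prime number theorem gives $q=(1-o(1))\sqrt{n/r}$, so there are $q^3=(1-o(1))(n/r)^{3/2}$ edges.
\end{proof}

\section{Concluding Remarks}\label{remarks}

The proof of Theorem \ref{main} is now complete. Small changes to it give the two companion results in \cite{t}.

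\medskip

\noindent\textbf{The partite problem} \cite[Theorem 1.3]{t}. Suppose a $\{C_2,C_3,K_{2,3}\}$-free $r$-uniform hypergraph is $r$-partite, with $n$ vertices in each part and $m$ edges. Its average degree is $d=m/n$. Count only the $2$-paths whose ends lie in the same part. Each vertex $v$ is the middle of $(r-1)d(v)(d(v)-1)$ of these, so convexity and Lemma \ref{paths} give $(r-1)\,rn\,d(d-1)\leq 2rn^2$. Hence
\[
m\leq\sqrt{\frac{2}{r-1}}\;n^{3/2}+n .
\]
For $r=3$, the hypergraph $\mathcal{H}$ has parts of size $n=q^2$ and $q^3=n^{3/2}$ edges. Omitting the direction with $a=0$ leaves the $q^2(q-1)$ edges of the example in \cite{t}.

\medskip

\noindent\textbf{Allowing triangles} \cite[Theorem 1.4]{t}. Let $r\geq3$ and $2l+1\geq r$, and let $q\geq 2lr^3$ be an odd prime power. Then, with $t=(r-1)(2l^2-l)$,
\[
\ex_r(rq^2,\{C_2,K_{2,t+1}\})\geq lq^2(q-1).
\]
To see this, choose as in \cite{t} an $l$-element set $M\subseteq\Fq\setminus\{0\}$ such that
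\[
\frac{\mu}{k-i}\neq\frac{\nu}{k-j}\qquad\mbox{for all $\mu,\nu\in M$ and all distinct $i,j,k\in A$.}
\]
A greedy choice works, since the condition is automatic for $\mu=\nu$ and each chosen element rules out fewer than $r^3$ candidates. Use the lines with directions $(1,a,\mu a^2)$, where $a\neq0$ and $\mu\in M$. They give a linear hypergraph on the same vertex set with $lq^2(q-1)$ edges.

The neighbors of $u=(i,b,c)$ in $V_k$ now lie on the $l$ parabolas $c+\mu(x-b)^2/(k-i)$. Take distinct $u\in V_i$ and $v\in V_j$, and $k\in A\setminus\{i,j\}$. By the choice of $M$, a parabola of $u$ and a parabola of $v$ have the same leading coefficient only when $i=j$ and they use the same $\mu$. In that case they are still distinct, and so meet at most once. Every other pair meets at most twice. Thus $u$ and $v$ have at most $(r-1)(2l^2-l)=t$ common neighbors if $i=j$. They have at most $2l^2(r-2)$ if $i\neq j$, and this is at most $t$ because $r\leq 2l+1$.

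\end{document}
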